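\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Maximal disks with a polygonal boundary in Minkowski $3$-space:
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Desideri stated that every spacelike polygonal curve in generic position in
Minkowski $3$-space bounds a generalized maximal disk without branch points,
with a helicoidal end if the curve is unclosed. We derive the unclosed case,
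with monotone boundary values, from the Riemann mapping theorem; the disk has
no interior singularity of any kind. The closed case is false: the
quadrilaterals of a non-empty open set bound no generalized maximal disk. We
show that it becomes true if the boundary may overshoot the vertices along the
lines of the edges, provided that non-consecutive lines are disjoint. No
Fuchsian equation or isomonodromic deformation is used.
\end{abstract}

\section*{Introduction}

Maximal surfaces are the spacelike surfaces of zero mean curvature in Minkowski
space $\LL^3=(\R^3,\dd X_1^2+\dd X_2^2-\dd X_3^2)$. They readily develop
singularities, such as the cone points of Kobayashi~\cite{Ko}. One therefore
works with the \emph{generalized maximal surfaces} of Estudillo and
Romero~\cite{ER}. Those without branch points are the \emph{maxfaces} of
Umehara and Yamada~\cite{UY}.

Bartnik and Simon~\cite{BS} solved the Dirichlet problem for maximal graphs.
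The Plateau problem has regular solutions for the classes of smooth curves
studied by Quien~\cite{Qu} and by Ye and Ma~\cite{YM}, and Akamine and
Fujino~\cite{AF} treated graphs bounded by lightlike polygons. For arbitrary
spacelike polygons, the only result we know of is the main theorem of
Desideri~\cite{De}.

\begin{claim}[{\cite[Theorem 1]{De}}]
A spacelike polygonal curve in generic position, closed or not, bounds a
maxface of disk type, which has a helicoidal end when the curve is unclosed.
\end{claim}

Her argument follows Garnier~\cite{Ga} and rests on the memoir~\cite{De2}. It
uses the Riemann--Hilbert problem, the Schlesinger system and its Painlev\'e
property, and the asymptotics of Sato, Miwa and Jimbo.

The Claim cannot be proved in full, because it is false for closed curves. We
prove its unclosed half, refute its closed half, and give a substitute for the
latter. As usual in the Plateau problem, $P$ \emph{bounds} a disk if the
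boundary values of the disk run once through $P$ monotonically: they may pause,
but not turn back.

\begin{thm}\label{thm-open}
Every unclosed spacelike polygonal curve in generic position bounds a maximal
disk with a helicoidal end. The open disk is a spacelike immersion, so it has
neither branch points nor other singularities.
\end{thm}

\begin{thm}\label{thm-false}
There is a non-empty open set of closed spacelike quadrilaterals in generic
position which bound no generalized maximal disk, with or without branch points.
\end{thm}

No further genericity assumption can therefore save the closed case. We say
that a disk \emph{spans} a closed polygon if its boundary goes from each vertex
to the next inside the line through them, without necessarily staying in the
edge. This is the boundary condition of Marx and Shiffman~\cite{Ma,He}.

\begin{thm}\label{thm-closed}
Let $P$ be a closed spacelike polygon in generic position, and assume that the
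lines of any two non-consecutive edges are disjoint. Then $P$ is spanned by a
maxface of disk type.
\end{thm}

These statements have the following limits. In~\cite{De} the disk is sought in
a narrower class, with homeomorphic boundary values and an end of opening less
than $\pi$. In that class even the unclosed case fails
(Remark~\ref{rem-open}). The disks of Theorem~\ref{thm-open} pause at the
vertices and at one more point, and their end winds many times. The additional
hypothesis of Theorem~\ref{thm-closed} is open and dense, and automatic for
quadrilaterals; we do not know whether it can be dropped. Branch points always
mean interior ones.

The step of~\cite{De} that fails is in its Section~5. In terms of the spinor
data $(G,H)$ used there, the boundary moves along an edge with signed speed
$\pm(|G|^2-|H|^2)$, which changes sign at each singular point. The edge lengths
are computed by integrating the absolute value of this speed. This gives the
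distance travelled, not the distance between the vertices.

\bigskip

Section~\ref{sec-max} contains the definitions. In Section~\ref{sec-open} we
prove Theorem~\ref{thm-open} by prescribing the image of the Gauss map, as in
the classical constructions of Riemann and Schwarz. The pauses let us give each
edge a separate notch in a half-strip, so that there is no monodromy problem to
solve. Theorem~\ref{thm-false} follows in Section~\ref{sec-false} from Rad\'o's
projection argument. In Section~\ref{sec-closed} we prove
Theorem~\ref{thm-closed} by \emph{maximizing} the Lorentzian Marx--Shiffman
function. A single interior variation, of Schiffer's type~\cite{Sc}, gives
conformality and excludes all branch points. For Euclidean minimizers this
exclusion is due to Osserman, Gulliver and Alt. The idea of obtaining it from
the Taylor expansion and from higher variations of the energy goes back to
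Micallef and White~\cite{MW} and to Tromba~\cite{Tr}.

\section{Maximal disks and their boundary curves}\label{sec-max}

\subsection{Maximal disks}

We extend the Lorentzian product $\ip{\ }{\ }$ bilinearly to $\C^3$, write
$|\cdot|$ for the Euclidean norm, and denote the upper half-plane by $\C_+$. A
\emph{generalized maximal disk} is a map $X=\Re F$, where $F:\C_+\to\C^3$ is
holomorphic and
\[
\ip{F'}{F'}=0,\qquad \ip{F'}{\overline{F'}}\not\equiv0 .
\]
Its \emph{branch points} are the zeros of $F'$. The two partial derivatives of
$X$ are orthogonal and have the same square. Two timelike vectors are never
orthogonal, so \emph{the image of $\dd X$ contains no timelike vector}.

Write $\LL^3=\C\times\R$ and call the first factor horizontal. For
$\phi=\sigma+i\tau$, the null vector $\nu(\phi)=(\cos\phi,\sin\phi,1)$ satisfies
\[
\Re\nu=(e^{i\sigma}\cosh\tau,\,1),\qquad \Im\nu=(ie^{i\sigma}\sinh\tau,\,0).
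\]
Hence, if $\phi:\C_+\to\C_+$ and $\rho:\C_+\to\C\smallsetminus\{0\}$ are
holomorphic, the Weierstrass formula
\begin{equation}\label{eq-W}
X=\Re\int i\rho\,\nu(\phi)\,\dd x
\end{equation}
defines a maximal immersion, with line element $|\rho|\sinh\tau\,|\dd x|$ and
normal vector $(e^{i\sigma},\cosh\tau)$. A spacelike vector $u=(u^1,u^2,u^3)$
is tangent to it exactly when $\phi$ lies on
\[
C_u=\{\sigma+i\tau:\ k(\sigma)=u^3\cosh\tau\},\qquad
k(\sigma)=u^1\cos\sigma+u^2\sin\sigma .
\]
If $u^3\ne0$, then $C_u$ is a $2\pi$-periodic row of analytic ovals, each
symmetric about the real axis.

\begin{lemma}\label{lem-bdry}
Suppose that $\phi$ and $\rho$ extend holomorphically across a real interval.
Along this interval:
\begin{itemize}
\item[(i)] if $\rho$ is real, then $\dd X/\dd x=(-i\rho\, e^{i\sigma}\sinh\tau,\,0)$;
\item[(ii)] if $\phi\in C_u\cap\C_+$ and $i\rho\phi'$ is real and non-zero, then
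$\dd X/\dd x$ is a non-zero multiple of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. On $C_u$ we have
$\ip{\nu}{u}=\sinh\tau\,(u^3\sinh\tau+ik'(\sigma))$. This complex number is
tangent to $C_u$, so it is a real multiple of $\phi'$. Thus $\ip{F'}{u}$ is
real, where $F'=i\rho\nu$. The tangent vector $u$ is then orthogonal to
$\Im F'$, hence parallel to $\Re F'=\dd X/\dd x\neq0$.
\end{proof}

\subsection{Polygonal boundary curves}

An \emph{unclosed} polygonal curve begins and ends with a half-line. Following
\cite[Definition~1.1]{De}, a polygonal curve is \emph{spacelike and in generic
position} if any two of its edge directions span a spacelike plane, and if a
distinguished pair of directions is coplanar with no third one. Of the last
condition we use only that the curve is not planar. In our counterexamples no
three directions are coplanar.

\begin{defn}
Let $X$ be a generalized maximal disk which extends continuously to $\R$, and
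also to $\infty$ if $P$ is closed. Then $P$ \emph{bounds} $X$ if the boundary
values are a weakly monotone parametrization of $P$. If $P$ is closed and its
successive edges lie on lines $L_1,\dots,L_N$, then $X$ \emph{spans} $P$ if the
boundary circle splits into successive closed arcs $I_1,\dots,I_N$ with
$X(I_i)\subset L_i$.
\end{defn}

In the second case the endpoints of the arcs go to the vertices, and the
boundary of $X$ equals $P$ as a $1$-cycle.

\begin{defn}
The disk has a \emph{helicoidal end} of opening $\beta\pi>0$ if, after an
isometry, and in a conformal coordinate $z=x+O(1)$ near $\infty$ which is real
on $\R$,
\begin{equation}\label{eq-end}
X=X_0+(c\,\bar z^{\,\beta},\ \kappa\arg z)+o(1),\qquad c\ne0 .
\end{equation}
The derivatives of the error with respect to $\log z$ must also tend to $0$.
The value $\kappa=0$, where the helicoid is flat, occurs exactly when the two
half-lines are coplanar.
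\end{defn}

\section{Unclosed polygonal curves}\label{sec-open}

Let $P$ be as in Theorem~\ref{thm-open}. After an isometry its two half-lines
are horizontal. Some edge is not horizontal. On it we add a vertex $a_*$ whose
height differs from those of all other vertices. Let $u_1,\dots,u_m$ be the
vectors of the resulting finite edges, $h_j$ their third coordinates,
$h=\sum h_j$, and $M$ the number of non-zero $h_j$. Let $u_-$ and $u_+$ be the
directions of travel on the first and on the last half-line.

\subsection{A rational function with real zeros}

The following function will be the model for $\rho$.

\begin{lemma}\label{lem-rat}
There are points $-1<c_1<\dots<c_m<1$ such that, in
\[
\rho_0(x)=\frac1\pi\sum_j\frac{h_j}{x-c_j}=\frac{R_0(x)}{U_0(x)},\qquad
U_0(x)=\prod_{h_j\ne0}(x-c_j),
\]
the polynomial $R_0$ has degree $M-1$ if $h\ne0$ and $M-2$ if $h=0$, and all its
zeros are simple and lie in $(-1,1)\smallsetminus\{c_1,\dots,c_m\}$.
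\end{lemma}

\begin{proof}
Ignore the horizontal edges at first. Start with two real poles, whose residues
are the sum of the $h_j$ before $a_*$ and the sum of those after $a_*$. Both are
non-zero. The numerator is linear if $h\neq0$, and a non-zero constant if $h=0$.

Now replace a term $\frac{A+B}{x-c}$ by $\frac A{x-c}+\frac B{x-c-\epsilon}$,
where $A$, $B$, $A+B$ are non-zero and $\epsilon>0$ is small. The new numerator
is a small real perturbation of $x-c$ times the old one, and has the same degree
as this product. So its zeros are again real and simple. In this way split off
$h_1,h_2,\dots$ from the first pole and $h_m,h_{m-1},\dots$ from the second. The
remaining residues are differences of height between $a_*$ and other vertices,
so they never vanish.

Finally, insert points $c_j$ for the horizontal edges, in the right order and
away from the zeros, and rescale $x$.
\end{proof}

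\subsection{The Gauss map}

Put $c_\pm=\pm1$. For $j=\pm$, and for each $j$ with $h_j=0$, define $\sigma_j$
modulo $2\pi$ by requiring that
\begin{equation}\label{eq-dir}
-i\rho_0(c_j)\,e^{i\sigma_j}\ \text{ be a positive multiple of } u_j .
\end{equation}
Choose representatives $\sigma_\pm$ for which $\alpha=(\sigma_+-\sigma_-)/\pi$
is large, and let $\sigma_0$ be their mean. The half-lines are not parallel, so
$\alpha$ is not an integer. From the half-strip
$\{\sigma_-<\sigma<\sigma_+,\ \tau>0\}$ remove one \emph{notch} for each finite
edge, based within distance $2\pi$ of $\sigma_0+\alpha\arcsin c_j$:
\begin{itemize}
\item if $h_j\ne0$, the closed region under one arch of $C_{u_j}$;
\item if $h_j=0$, a vertical slit $\{\sigma=\sigma_j,\ \tau\le b_j\}$, whose
height $b_j\in[1,\sqrt\alpha\,]$ will be chosen later.
\end{itemize}
Let $\phi$ map $\C_+$ conformally onto the remaining domain, with
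$\phi(\pm1)=\sigma_\pm$ and $\phi(\infty)=\infty$. Let $J_j=(y_j,y_j')$ be the
interval mapped onto the $j$th arch or slit, and $s_j\in J_j$ the preimage of
the tip of a slit. The rest of $[-1,1]$ consists of $m+1$ \emph{gaps}, on which
$\phi$ is real. Set
\[
T=(x^2-1)\prod_j(x-y_j)(x-y_j'),\qquad S=\prod_{h_j=0}(x-s_j),\qquad
U=\frac{\phi'\sqrt T}{i\alpha S},
\]
with $\sqrt T\sim x^{m+1}$ at infinity.

By Schwarz reflection, $\phi'$ has a simple zero at each $s_j$. It behaves like
$(x-y)^{-1/2}$ at each zero $y$ of $T$, where the domain has a right angle.
Near infinity,
\begin{equation}\label{eq-inf}
\phi=\sigma_++i\alpha\log x+i\cdot(\text{a real power series in }1/x).
\end{equation}
So $U$ is continuous and nowhere zero on $\C_+\cup\R$, and $U\sim x^M$.
Moreover \emph{$U$ is real on $\R$, except on the $J_j$ with $h_j\neq0$}.
Indeed, on the gaps $\phi'$ is real and $T<0$, while on the preimages of the
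vertical sides and slits $\phi'$ is imaginary and $T>0$.

We use Carath\'eodory's theorem in its uniform version
\cite[Theorem~1.8 and Corollary~2.4]{Po}. If simply connected subdomains of a
disk converge to a domain in the sense of kernels, and their complements are
uniformly locally connected, then their normalized Riemann maps converge
uniformly on the closed disk. It shows first that $\phi$, $y_j$, $y_j'$ and
$s_j$ depend continuously on $b=(b_j)$.

Now let $\alpha\to\infty$. The limits below hold for any choice of
$b=b(\alpha)$, hence uniformly in $b$. The map $\sin((\phi-\sigma_0)/\alpha)$
fixes $\pm1$ and $\infty$, and its image is $\C_+$ minus $m$ notches which
shrink to the points $c_j$. By the same theorem it tends to the identity, up to
the boundary. So $J_j$ shrinks to $c_j$, and $\phi'/\alpha\to(1-x^2)^{-1/2}$ in
$\C_+$ and, by reflection, near $(-1,1)\smallsetminus\{c_1,\dots,c_m\}$. Fix
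disjoint closed disks $\Delta_j$, centred at the $c_j$, which avoid $\pm1$ and
the zeros of $R_0$. Then
\begin{equation}\label{eq-U}
U\to U_0\quad\text{uniformly on each }\partial\Delta_j .
\end{equation}
If $h_j=0$, then $U$ extends holomorphically to $\Delta_j$ by reflection, so
the convergence is uniform on $\Delta_j$.

\subsection{The edge lengths and the end}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
We take $\rho=R/U$ in~\eqref{eq-W}, where $R$ is a real polynomial of degree
less than $M$. Then $X$ is $C^1$ on $\C_+\cup\R$. By Lemma~\ref{lem-bdry}(i), it
is constant on each gap, and on $\R$ its height varies only on the $J_j$ with
$h_j\neq0$.

\emph{Choice of $R$.} The gain of height across such a $J_j$ is
$\Re\int i(R/U)\,\dd x$, taken from left to right along the upper half of
$\partial\Delta_j$. By~\eqref{eq-U}, these $M$ linear forms in $R$ tend to the
forms $\pi\operatorname{Res}_{c_j}(R/U_0)$, which are independent. So for large
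$\alpha$ there is a unique $R$ for which the gains are the $h_j$. It depends
continuously on $b$, and $R\to R_0$.

Integrating along a large half-circle shows that the coefficient of $x^{M-1}$
in $R$ is $h/\pi$. So $R$ and $R_0$ have the same degree. By
Lemma~\ref{lem-rat}, all zeros of $R$ then lie inside the gaps. Thus $\rho$ has
no zero in $\C_+$, and $X$ is a maximal immersion.

\emph{Non-horizontal edges.} On $J_j$ the function
$i\rho\phi'=-\alpha RS/\sqrt T$ is real and non-zero. By
Lemma~\ref{lem-bdry}(ii), $X$ moves monotonically and parallel to $u_j$. It gains
height $h_j$, so its displacement is exactly $u_j$.

\emph{Horizontal edges.} On $J_j$ the function $\rho$ is real and has the sign
of $\rho_0(c_j)$. For $\pm x>1$ it has the sign of $\rho_0(\pm1)$. By
Lemma~\ref{lem-bdry}(i) and~\eqref{eq-dir}, $X$ moves forward in the direction
$u_j$, respectively $u_\pm$. It remains to adjust the lengths
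\[
\ell_j(b)=\int_{J_j}|\rho|\sinh\tau\,\dd x\qquad(h_j=0),
\]
which are continuous in $b$. On $J_j$ we have $\rho\to\rho_0(c_j)\ne0$. If
$b_j=1$, then $\ell_j\to0$, because $J_j$ shrinks to a point. On the other hand,
the definition of $U$ gives on $J_j$, with constants independent of $\alpha$
and $b$,
\[
|\phi'|\le \frac{C\alpha\,|x-s_j|}{\sqrt{(x-y_j)(y_j'-x)}}
\le\frac{2C\alpha}{\operatorname{dist}(x,\partial J_j)^{1/2}} .
\]
Hence $|\phi(x)-\phi(s_j)|\le C'\alpha|x-s_j|^{1/2}$, and $\tau\ge b_j-1$ on an
interval of length $(C'\alpha)^{-2}$. If $b_j=\sqrt\alpha$, it follows that
$\ell_j\to\infty$.

Fix $\alpha$ so large that each $\ell_j-|u_j|$ is negative on the face $b_j=1$
of the cube of parameters and positive on the opposite face. Continuous
functions with this property have a common zero, by the Poincar\'e--Miranda
theorem~\cite{Mi}. For this $b$, and after a translation, $X$ runs monotonically
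along $P$.

\emph{The end.} Let $w=X_1+iX_2$. By~\eqref{eq-W},
\[
2\bar w=\int i\rho\,e^{-i\phi}\dd x+\overline{\int i\rho\,e^{i\phi}\dd x},
\qquad X_3=\Re\int i\rho\,\dd x .
\]
Near infinity $\rho$ is a real power series in $1/x$. It starts with $h/(\pi x)$
if $h\ne0$, and with a non-zero multiple of $x^{-2}$ if $h=0$. Put
$\beta=\alpha$ in the first case and $\beta=\alpha-1$ in the second.
By~\eqref{eq-inf}, the second integral in $2\bar w$ has a finite limit. Since
$\beta$ is not an integer, the first one is, up to a constant,
$2\bar c\,x^\beta(1+r_1/x+\cdots)$, with $c\ne0$ and real $r_k$. Writing it as
$2\bar c\,z^\beta$ gives~\eqref{eq-end} with $\kappa=-h/\pi$. In particular both
half-lines are covered entirely.
\end{proof}

\section{Quadrilaterals that bound no maximal disk}\label{sec-false}

Recall the Rad\'o--Kneser--Choquet theorem \cite[\S\S3.1--3.2]{Du}. Let a
continuous map from the closed disk to the plane be harmonic inside, and let its
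boundary values run once, weakly monotonically, around a bounded convex domain.
Then it is a diffeomorphism from the open disk onto that domain.

\begin{proof}[Proof of Theorem~\ref{thm-false}]
Let $P$ have the vertices
\[
a_1=(-4,-4,1),\quad a_2=(2,2,1),\quad a_3=(4,-4,0),\quad a_4=(-2,2,0).
\]
Its edges have the directions
\[
u_1=(1,1,0),\quad u_2=(2,-6,-1),\quad u_3=(-1,1,0),\quad u_4=(-2,-6,1),
\]
with squares $2$, $39$, $2$, $39$. We have $\ip{u_1}{u_3}=0$ and
$\ip{u_2}{u_4}=33$, and the other products are $-4$ or $-8$. So any two
directions span a spacelike plane. No three are coplanar, because the vertices
are not. Thus $P$ is spacelike and in generic position.

The projection to the $(X_1,X_3)$-plane maps $P$ bijectively onto the boundary
of a parallelogram. If $P$ bounds a generalized maximal disk, this disk is
therefore a graph $X_2=g(X_1,X_3)$, with $g$ smooth in the parallelogram and
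continuous on its closure. Since $P$ contains $(0,0,0)$ and $(0,0,1)$, we have
$g(0,0)=g(0,1)=0$. By Rolle's theorem, the vector $(0,0,1)$ is in the image of
$\dd X$ at some interior point. This is impossible, as it is timelike.

If the vertices are moved slightly, the projection remains convex, and the plane
$X_1=0$ still cuts $P$ at the ends of a timelike chord. The mean value theorem
gives the same contradiction.
\end{proof}

\begin{rem}\label{rem-open}
Delete the edge $a_4a_1$ and prolong its two neighbours to infinity. This
unclosed curve is in generic position, but it bounds no disk with a helicoidal
end of opening less than $\pi$. Indeed, such an end would be asymptotic, in
horizontal projection, to the quadrant $X_1<-|X_2|$. By~\eqref{eq-end}, for
large $r$ the set $\{X_1=-r\}$ is an arc across the end, along which $X_3$ is
strictly monotone. Cutting along it leaves a disk whose boundary projects onto a
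convex quadrilateral, and the proof above applies.
\end{rem}

\section{The Marx--Shiffman function}\label{sec-closed}

Let $P$ be as in Theorem~\ref{thm-closed}, with edges on lines $L_1,\dots,L_N$
of directions $u_1,\dots,u_N$. Since $P$ is not planar, $N\ge4$. We now work on
the unit disk $B$. Let $\T$ be the space of $N$-tuples $t=(t_1,\dots,t_N)$ of
distinct points in cyclic order on $\partial B$, modulo M\"obius
transformations. Let $I_i$ be the arc $[t_i,t_{i+1}]$.

\subsection{The linear problem}

For $Y,Z\in H^1(B,\R^3)$, put $\E(Y,Z)=\int_B\ip{\nabla Y}{\nabla Z}$,
$\E(Y)=\E(Y,Y)$ and $\D(Y)=\int_B|\nabla Y|^2$. If $Y$ is the harmonic extension
of a bounded or square-integrable map $\gamma$, Douglas's formula~\cite{Do}
states that
\[
\D(Y)=\iint|\gamma(\xi)-\gamma(\eta)|^2\,\dd\mu,\qquad
\dd\mu=\frac{|\dd\xi|\,|\dd\eta|}{2\pi|\xi-\eta|^2}.
\]
The measure $\mu$ is M\"obius invariant. When $\D(Y)<\infty$, the same formula
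with the Lorentzian square gives $\E(Y)$.

Let $V_t$ be the space of $H^1$ maps with trace in $\R u_i$ on each $I_i$. The
difference of two boundary values of such a map lies in one of finitely many
spacelike planes. So there is $c\in(0,1]$, independent of $t$, such that
\begin{equation}\label{eq-coer}
\E(Z)\ge c\,\D(Z)\qquad\text{for all harmonic }Z\in V_t .
\end{equation}
Define
\[
\Theta(t)=\inf\{\E(Y):\ Y\in H^1\text{ harmonic, with trace in $L_i$ on each }I_i\}.
\]
The proof of Proposition~\ref{prop-max} exhibits such a map $Y$.

\begin{lemma}\label{lem-lin}
The infimum is attained by a unique map $X_t$, and $\E(X_t,Z)=0$ for all
$Z\in V_t$. The map $X_t$ is continuous on $\overline B$.
\end{lemma}

\begin{proof}
The harmonic elements of $V_t$ form a closed subspace of $H^1$ without non-zero
constants. By~\eqref{eq-coer} and Poincar\'e's inequality, $\E$ makes it a
Hilbert space. This gives $X_t$, and the equation for harmonic $Z$. For
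$Z\in H^1_0$ the equation holds because $X_t$ is harmonic.

Inside $I_i$, the component of $X_t$ orthogonal to $u_i$ is constant, and the
component along $u_i$ satisfies the Neumann condition. Both extend by
reflection.

Near $t_i$, use a coordinate $x\in\C_+$ vanishing at $t_i$. After an isometry,
the vertex is the origin, $L_i=\R\times\{0\}$ and
$L_{i-1}=e^{i\pi\theta}\R\times\{0\}$, with $0<\theta<1$. The third coordinate
of $X_t$ extends by reflection. Write the horizontal part as $f+\bar g$, with
$f$ and $g$ holomorphic. The boundary conditions say that $x^{1-\theta}f'$ and
$x^\theta g'$ are real on both sides of $0$. These functions extend to a
punctured disk and are square integrable, so they are holomorphic at $0$. Hence
$X_t$ is continuous at $t_i$.
\end{proof}

\subsection{Existence of a maximum}

\begin{prop}\label{prop-max}
The function $\Theta$ attains its maximum on $\T$, and the set of maximum points
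is compact.
\end{prop}

\begin{proof}
For $i\neq j$, let $p_{ij}\in L_i$ and $p_{ji}\in L_j$ be the feet of the common
perpendicular, which is timelike. The square of $p_{ij}-p_{ji}$ is $-h_{ij}^2$,
where $h_{ij}=0$ for consecutive lines and, by hypothesis, $h_{ij}>0$ otherwise.
For $p\in L_i$ and $q\in L_j$, orthogonality gives
\[
\ip{p-q}{p-q}\le-h_{ij}^2+2|p-p_{ij}|^2+2|q-p_{ji}|^2 .
\]
For a bounded map $\gamma$ with $\gamma(I_i)\subset L_i$, put
\[
K_i=\iint_{I_i\times I_i}|\gamma(\xi)-\gamma(\eta)|^2\dd\mu
+4\sum_{j\ne i}\iint_{I_i\times I_j}|\gamma(\xi)-p_{ij}|^2\dd\mu .
\]
If the $K_i$ are finite, the harmonic extension of $\gamma$ is in $H^1$, and
\begin{equation}\label{eq-up}
\Theta(t)\le\sum_iK_i-\sum_{i,j\text{ non-consecutive}}h_{ij}^2\,\mu(I_i\times I_j).
\end{equation}

Each $K_i$ involves only $\gamma|_{I_i}$, and we can bound it independently
of $t$. Send $I_i$ to $[0,+\infty]$ by a M\"obius map. The step function of
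$y>0$ which equals $p_{ij}$ when $-y\in I_j$ has the form
$p+\sum_k v_k\mathbf 1_{y>y_k}$, where $p\in L_i$ and the jumps $v_k\in\R u_i$
do not depend on $t$. Take
\[
\gamma(x)=p+\sum_kv_k\frac{x}{x+y_k}.
\]
For a single unit jump, scaling reduces to $y_k=1$, and one finds
$K_i=5/(2\pi)$. By the triangle inequality,
$K_i\le\frac5{2\pi}(\sum|v_k|)^2$ in general.

By~\eqref{eq-up}, the numbers $\mu(I_i\times I_j)$ with $i,j$ non-consecutive
are bounded on each set $\{\Theta\ge-C\}$. Any four of the points $t_i$ cut the
circle into two pairs of opposite arcs. The products of these pairs have
measures $-\frac1{2\pi}\log\chi$ and $-\frac1{2\pi}\log(1-\chi)$, where
$\chi\in(0,1)$ is the cross-ratio of the four points. Both measures are sums of
the bounded numbers above. So all cross-ratios stay away from $0$ and $1$, and
$\{\Theta\ge-C\}$ is relatively compact in $\T$.

Finally, $\Theta$ is upper semicontinuous. If $t'$ is near $t$, some
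diffeomorphism of the circle, $C^1$-close to the identity, takes $t'$ to $t$.
Composing the boundary values of $X_t$ with it changes Douglas's integral by a
small multiple of $\D(X_t)$.
\end{proof}

\subsection{Conformality and branch points}

We need one auxiliary function. Let $\lambda(t)$ be the least Dirichlet integral
of a real function equal to $0$ on $I_1$ and to $1$ on $I_3$. This is the
conformal modulus of a quadrilateral, so it is continuous on $\T$. The minimizer
is the real part of a conformal map onto a rectangle.

Fix $t$, an integer $m\ge2$, and a holomorphic coordinate $\zeta$, with range
$|\zeta|<2$, near a point of $B$. For small $s\in\C$ let
\[
\zeta_s(z)=z\,(1-s/z)^{1/m},\qquad\text{so that}\quad \zeta_s^m=z^{m-1}(z-s).
\]
This map is univalent near $\{1/2\le|z|\le1\}$. Remove from $B$ the inside of
the curve $\zeta_s(\{|z|=1\})$, and glue in the disk $\{|z|\le1\}$ by
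$\zeta=\zeta_s(z)$. By the uniformization theorem the result $B_s$ is again a
disk with $N$ marked boundary points. It defines a point $t(s)\in\T$.

\begin{prop}\label{prop-var}
Write $X_t=\Re F$ with $F=\sum f_k\zeta^k$. If $f_k=0$ for all $k$ not divisible
by $m$, then $\Theta(t(s))=\Theta(t)$. Otherwise, let $p$ be the least index not
divisible by $m$ with $f_p\ne0$. Then
\[
\Theta(t(s))=\Theta(t)+\kappa_{m,p}\,\Re\big(\ip{f_p}{f_p}s^{2p}\big)+O(|s|^{2p+1}),
\qquad\kappa_{m,p}\ne0 .
\]
The same holds for $\lambda$ and its scalar minimizer.
\end{prop}

\begin{proof}
\emph{A comparison map.} Expand $F\circ\zeta_s=\sum_{k\in\mathbb Z}d_kz^k$, and
put
\[
G(s)=\sum_{k>0}k\ip{d_k}{d_{-k}},\qquad \delta^2=\pi\sum_{k>0}k|d_{-k}|^2 .
\]
Define $Y$ on $B_s$ to be $X_t$ outside the new disk, and its harmonic extension
$\Re\big(d_0+\sum_{k>0}(d_k+\bar d_{-k})z^k\big)$ inside. The energy inserted is
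$\pi\sum_{k>0}k\ip{d_k+\bar d_{-k}}{\bar d_k+d_{-k}}$. By Stokes's formula, the
energy removed is $\pi\sum_{k\in\mathbb Z}k\ip{d_k}{\bar d_k}$. Hence
\[
\E(Y)=\Theta(t)+2\pi\Re G(s)+O(\delta^2).
\]

The radial derivative of $Y$ jumps across $|z|=1$ by twice that of
$W=\Re\sum_{k>0}\bar d_{-k}z^k$, and $\D(W)=\delta^2$ on the new disk. So
Green's formula and Lemma~\ref{lem-lin} give
$|\E(Y,Z')|\le2\delta\,\D(Z')^{1/2}$ for all $Z'\in V_{t(s)}$. Split
$Z=Y-X_{t(s)}$ into a harmonic part and a part in $H^1_0$, and obtain $Z'$ by
changing the sign of the third coordinate of the latter. Then $\D(Z')=\D(Z)$,
and by~\eqref{eq-coer},
\[
c\,\D(Z)\le\E(Z,Z')=\E(Y,Z')\le2\delta\,\D(Z)^{1/2}.
\]
Thus $\E(Y)-\Theta(t(s))=\E(Z)=O(\delta^2)$, and
\begin{equation}\label{eq-var}
\Theta(t(s))=\Theta(t)+2\pi\Re G(s)+O(\delta^2).
\end{equation}

\emph{The leading term.} The power $\zeta_s^l$ is a polynomial in $z$ when $m$
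divides $l$. So if $p$ does not exist, then $G=\delta=0$ and we are done. In
general, the coefficient $[\zeta_s^l]_k$ of $z^k$ is a multiple of $s^{l-k}$.
The negative part of $F\circ\zeta_s$ is therefore $O(|s|^{p+1})$ on $|z|=1/2$,
and so is $\delta$. Moreover
\[
G(s)=\sum_{j,l}g_{jl}\ip{f_j}{f_l}s^{j+l},\qquad
g_{jl}\,s^{j+l}=\sum_{k>0}k\,[\zeta_s^j]_k\,[\zeta_s^l]_{-k}.
\]
The form $\zeta_s^l\,\dd(\zeta_s^j)$ is exact, so $g_{jl}=g_{lj}$; this is
Grunsky's symmetry. Since $g_{jl}=0$ when $m$ divides $l$, the same holds when
$m$ divides $j$. Hence $G(s)=g_{pp}\ip{f_p}{f_p}s^{2p}+O(|s|^{2p+1})$.

It remains to see that $g_{pp}\neq0$. Let $r=p/m$ and $q_j=(-1)^j\binom rj$. No
$q_j$ vanishes, because $r$ is not an integer, and
$g_{pp}=\sum_{k=1}^pk\,q_{p-k}q_{p+k}$. Put
$A_k=(p+k)(p-k+1)\,q_{p+k}\,q_{p-k+1}$. The relation $(j+1)q_{j+1}=(j-r)q_j$
gives $A_{k+1}-A_k=2rk\,q_{p-k}q_{p+k}$. As $A_{p+1}=0$, we get
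\[
2r\,g_{pp}=-p(p+1)\,q_pq_{p+1}\ne0 .
\]

For $\lambda$ the proof is the same, with $\E=\D$, $Z'=Z$, and $V_t$ the space
of functions vanishing on $I_1\cup I_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-closed}]
Among the maximum points of $\Theta$, choose one, $t$, at which $\lambda$ is
largest. This is possible by Proposition~\ref{prop-max}. By
Lemma~\ref{lem-lin}, the map $X=X_t=\Re F$ is continuous on $\overline B$ and
sends $I_i$ into $L_i$. Since the argument of $s$ is free,
Proposition~\ref{prop-var} shows that
\begin{equation}\label{eq-null}
\ip{f_p}{f_p}=0
\end{equation}
for every choice of $\zeta$ and $m$ for which $p$ exists.

Taking $m=2$ at any point where $F'\neq0$, we have $p=1$, so $\ip{F'}{F'}=0$.
Suppose that $\ip{F'}{\overline{F'}}$ also vanished identically. Then $\Re F'$
and $\Im F'$ would be orthogonal null vectors, hence collinear. The ratios of
the components of $F'$ would be real, hence constant, and $X$ would take its
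values in a line. This is absurd, so $X$ is a generalized maximal disk.

Suppose that it has a branch point, at which $F=f_0+f_m\zeta^m+\cdots$ with
$m\ge2$ and $f_m\ne0$. The vector $f_m$ is null. Choose a null vector
$e\in\C^3$ with $\ip{f_m}{e}\ne0$, and choose $\zeta$ so that $\ip{F-f_0}{e}$ is
a constant multiple of $\zeta^m$.

If $p$ exists, then $p>m$ and $\ip{f_p}{e}=0$. The coefficient of
$\zeta^{m+p-2}$ in $\ip{F'}{F'}$ is $2mp\ip{f_m}{f_p}$, so $\ip{f_p}{f_m}=0$
too. Now $f_m$ and $e$ span a non-degenerate plane in $\C^3$, whose orthogonal
complement is a non-degenerate line. Thus $\ip{f_p}{f_p}\ne0$, contrary
to~\eqref{eq-null}.

If $p$ does not exist, then every $t(s)$ is a maximum point of $\Theta$. Apply
Proposition~\ref{prop-var} to $\lambda$, with the same $\zeta$ and $m$. A
conformal map has non-zero derivative, so
$\lambda(t(s))=\lambda(t)+\Re(as^2)+O(|s|^3)$ with $a\ne0$. This contradicts the
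choice of $t$. Hence $X$ has no branch point.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} S. Akamine and H. Fujino, Duality of boundary value problems for
minimal and maximal surfaces, arXiv:1909.00975.
\bibitem{BS} R. Bartnik and L. Simon, Spacelike hypersurfaces with prescribed
boundary values and mean curvature, \emph{Comm. Math. Phys.} 87 (1982), 131--152.
\bibitem{De} L. Desideri, The Plateau problem for polygonal boundary curves in
Minkowski $3$-space, arXiv:1012.3582.
\bibitem{De2} L. Desideri, Probl\`eme de Plateau, \'equations fuchsiennes et
probl\`eme de Riemann--Hilbert, arXiv:1003.0978.
\bibitem{Do} J. Douglas, Solution of the problem of Plateau, \emph{Trans. Amer.
Math. Soc.} 33 (1931), 263--321.
\bibitem{Du} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge
University Press, 2004.
\bibitem{ER} F. J. M. Estudillo and A. Romero, Generalized maximal surfaces in
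Lorentz--Minkowski space $L^3$, \emph{Math. Proc. Cambridge Philos. Soc.} 111
(1992), 515--524.
\bibitem{Ga} R. Garnier, Le probl\`eme de Plateau, \emph{Ann. Sci. \'Ecole Norm.
Sup.} 45 (1928), 53--144.
\bibitem{He} E. Heinz, Zum Marx--Shiffmanschen Variationsproblem, \emph{J. Reine
Angew. Math.} 344 (1983), 196--200.
\bibitem{Ko} O. Kobayashi, Maximal surfaces with conelike singularities,
\emph{J. Math. Soc. Japan} 36 (1984), 609--617.
\bibitem{Ma} I. Marx, On the classification of unstable minimal surfaces with
polygonal boundaries, \emph{Comm. Pure Appl. Math.} 8 (1955), 235--244.
\bibitem{MW} M. Micallef and B. White, The structure of branch points in minimal
surfaces and in pseudoholomorphic curves, \emph{Ann. of Math.} 141 (1995), 35--85.
\bibitem{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, \emph{Boll.
Un. Mat. Ital.} (2) 3 (1940), 5--7.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
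Springer, 1992.
\bibitem{Qu} N. Quien, Plateau's problem in Minkowski space, \emph{Analysis} 5
(1985), 43--60.
\bibitem{Sc} M. Schiffer, Variation of the Green function and theory of the
$p$-valued functions, \emph{Amer. J. Math.} 65 (1943), 341--360.
\bibitem{Tr} A. Tromba, \emph{A Theory of Branched Minimal Surfaces}, Springer,
2012.
\bibitem{UY} M. Umehara and K. Yamada, Maximal surfaces with singularities in
Minkowski space, \emph{Hokkaido Math. J.} 35 (2006), 13--40.
\bibitem{YM} N. Ye and X. Ma, Closed strong spacelike curves, Fenchel theorem and
Plateau problem in the $3$-dimensional Minkowski space, arXiv:1603.07793.
\end{thebibliography}

\end{document}
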